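\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Av}{Av}

\title{Wilf Inequalities for Inversion Sequences and Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Wilf inequality states that, at every length, one pattern is avoided at least as often as another.
We determine the effect of reversing a monotone summand of an arbitrary pattern, both for inversion sequences and for permutations.
In particular, we prove the conjectured inequality $|\Av_n(\alpha\oplus 12\cdots k\oplus\beta)|\le|\Av_n(\alpha\oplus k\cdots 21\oplus\beta)|$ for all $\alpha$, $\beta$, $k$ and $n$, together with the conjecture on skew shapes that underlies it.
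We show that the two Stanley--Wilf limits differ whenever $k\ge2$ and $\alpha$ and $\beta$ are nonempty, and we find the growth rate of the inversion sequences avoiding a monotone pattern of any length.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A basic problem in pattern avoidance is to decide which of two patterns is easier to avoid.
For permutations, the main general result on equality is due to Backelin, West, and Xin \cite{BWX} in 2007.
Write $\iota_k$ and $\delta_k$ for the increasing and decreasing patterns of length $k$, and $\oplus$ and $\ominus$ for direct and skew sum.
Their theorem says that $\iota_k\oplus\beta$ and $\delta_k\oplus\beta$ are Wilf equivalent, so a monotone summand at the end of a pattern may be reversed freely.
Inequalities are more delicate, since two counting sequences can cross, as Stankova and West \cite{SW} observed in 2002.

Reversing a summand in the middle of a pattern does change the count.
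B\'ona \cite{Bona97} showed in 1997 that more permutations of length $n\ge7$ avoid $1324$ than $1234$, and Albert, Elder, Rechnitzer, Westcott, and Zabrocki \cite{AERWZ} showed in 2006 that the two growth rates differ.
In 2005, B\'ona \cite{Bona05} proved that no layered pattern has a smaller growth rate than the monotone pattern of the same length.
A conjecture usually credited to Burstein asserts that $\alpha\oplus\delta_k\oplus\beta$ is avoided at least as often as $\alpha\oplus\iota_k\oplus\beta$, at every length and for all $\alpha$ and $\beta$.
It follows from a conjectured inequality for the transversals of skew shapes; we refer to Jel\'inek and Karpilovskij \cite{JK} for both conjectures.
The case $k=2$ is known (see Burstein and Pantone \cite{BP} and \cite{JK}), and \cite{JK} proves equality for a restricted family of skew shapes.
To our knowledge, both conjectures have remained open for every $k\ge3$.

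For inversion sequences, the subject began with Mansour and Shattuck \cite{MS} in 2015 and Corteel, Martinez, Savage, and Weselcouch \cite{CMSW} in 2016, and Testart \cite{Testart} finished the enumeration for one or two patterns of length 3 in 2025.
In 2022, Hong and Li \cite{HL} found the Wilf classes of length 4 up to one undecided case.
Several of their equivalences, such as $2201\equiv2210$ and $2301\equiv2310$, reverse a monotone summand, and their classes are separated from each other by computer search.

Our main result decides every comparison of this kind, for patterns of any length.
For inversion sequences, write $\pi\prec\sigma$ if $|\I_n(\pi)|\le|\I_n(\sigma)|$ for all $n$, with strict inequality for all large $n$.

\begin{theorem}\label{thm:inv}
Let $k\ge2$, and let $\alpha$ and $\beta$ be patterns, which may be empty or have repeated letters.
Over inversion sequences,
\begin{align}
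\alpha\oplus\iota_k\oplus\beta&\prec\alpha\oplus\delta_k\oplus\beta,\label{eq:1}\\
\alpha\ominus\delta_k\ominus\beta&\prec\alpha\ominus\iota_k\ominus\beta&&\text{if $\alpha$ and $\beta$ are nonempty},\label{eq:2}\\
\alpha\ominus\delta_k&\equiv\alpha\ominus\iota_k&&\text{if $\alpha$ is nonempty},\label{eq:3}\\
\iota_k\ominus\beta&\prec\delta_k\ominus\beta.\label{eq:4}
\end{align}
\end{theorem}

We list \eqref{eq:3} only for completeness.
It includes the case left undecided in \cite{HL}, but it follows by a standard argument from a theorem of de Mier \cite{deMier}.
The same method that gives the inequalities proves the skew shape conjecture (Corollary~\ref{cor:skew}) and the conjecture on permutations.

\begin{theorem}\label{thm:perm}
Let $k\ge2$, and let $\alpha$ and $\beta$ be permutations.
For all $n$,
\[ |\Av_n(\alpha\oplus\iota_k\oplus\beta)|\le|\Av_n(\alpha\oplus\delta_k\oplus\beta)|. \]
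If $\alpha$ and $\beta$ are nonempty, the inequality is strict for $n\ge k+1+2|\alpha|+2|\beta|$.
\end{theorem}

For a summand in the middle, the gap is in fact exponential.
Let $L(\pi)$ and $L_\I(\pi)$ be the growth rates of $|\Av_n(\pi)|$ and $|\I_n(\pi)|$.

\begin{theorem}\label{thm:growth}
Let $k\ge2$, and let $\alpha$ and $\beta$ be nonempty permutations.
Then
\[ L(\alpha\oplus\iota_k\oplus\beta)<L(\alpha\oplus\delta_k\oplus\beta)
\quad\text{and}\quad
L_\I(\alpha\ominus\delta_k\ominus\beta)<L_\I(\alpha\ominus\iota_k\ominus\beta). \]
\end{theorem}

Strict inequalities between Stanley--Wilf limits are also the subject of a recent preprint of B\'ona \cite{Bona26}, which we do not use.

Section~\ref{sec:prelim} fixes notation and states the known results that we need.
In Section~\ref{sec:wilf}, we prove Theorems~\ref{thm:inv} and~\ref{thm:perm} by linear algebra: the avoiders of one pattern are independent in a vector space that the avoiders of the other pattern span.
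In Section~\ref{sec:growth}, we prove Theorem~\ref{thm:growth} and compute the growth rates of the monotone patterns over inversion sequences.

\section{Preliminaries}\label{sec:prelim}

A \emph{word} is a finite sequence $w=w_1\cdots w_n$ of nonnegative integers, and $|w|=n$ is its length.
We write $u\cdot v$ for concatenation and $w+c$ for the word obtained by adding $c$ to every entry.
An \emph{inversion sequence} is a word with $w_i<i$ for all $i$.
A \emph{pattern} is a word whose set of letters is $\{0,\dots,h-1\}$ for some $h=h(w)\ge0$, and a \emph{permutation} is a pattern with distinct entries.
Thus, from now on, permutations start at $0$, and $\iota_k=01\cdots(k-1)$ and $\delta_k=(k-1)\cdots10$.
For patterns $\alpha$ and $\beta$, put
\[ \alpha\oplus\beta=\alpha\cdot(\beta+h(\alpha)),\qquad \alpha\ominus\beta=(\alpha+h(\beta))\cdot\beta. \]

An \emph{occurrence} of $\pi$ in $w$ is a subsequence whose entries satisfy the same relations $<$, $=$, $>$ as those of $\pi$.
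If there is none, $w$ \emph{avoids} $\pi$.
The sets of $\pi$-avoiding inversion sequences and permutations of length $n$ are denoted by $\I_n(\pi)$ and $\Av_n(\pi)$, and $\pi\equiv\sigma$ means that $|\I_n(\pi)|=|\I_n(\sigma)|$ for all $n$.

A \emph{cell} is an element $(i,j)$ of $\Z^2$, lying in column $i$ and row $j$, with rows numbered upward.
The \emph{points} of a word $w$ are the cells $(i,w_i)$.
Directions such as northwest are strict in both coordinates unless we say ``weakly''.
A \emph{rectangle} is a product of two intervals of integers, and the \emph{bounding rectangle} of a set of cells is the smallest rectangle containing it.

\begin{definition}
A \emph{board} is any finite set $B$ of cells.
A \emph{filling} of $B$ is a function $f\colon B\to\Z_{\ge0}$, and its \emph{margins} are its row and column sums.
An \emph{increasing $k$-chain} of $f$ is a sequence of $k$ cells with positive entries, each northeast of the previous one.
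A \emph{decreasing $k$-chain} is defined in the same way with southeast.
A chain is \emph{enclosed} by a set of cells if that set contains its bounding rectangle.
\end{definition}

For a rectangle $X$, let $\Q[X]$ be the polynomial ring with one variable $x_z$ for each cell $z\in X$, and let $J_k$ be the ideal generated by the $k\times k$ minors of the matrix $(x_z)$.
A filling $f$ of a board inside $X$ gives a monomial $x^f=\prod_z x_z^{f(z)}$.
The next theorem says that the minors form a Gr\"obner basis.
Its two halves are exchanged by reversing the rows.

\begin{theorem}[Sturmfels \cite{Sturmfels}]\label{thm:sturmfels}
The monomials $x^f$, where $f$ ranges over the fillings of $X$ with no increasing $k$-chain, form a basis of $\Q[X]/J_k$.
The same holds for decreasing $k$-chains.
\end{theorem}

A \emph{Ferrers board} is a union of rectangles that all have the same northwest corner, or a horizontal or vertical reflection or half-turn of such a union.

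\begin{theorem}[de Mier \cite{deMier}]\label{thm:demier}
Among the fillings of a Ferrers board $B$ with given margins, those with no increasing $k$-chain enclosed by $B$ are equinumerous with those with no decreasing $k$-chain enclosed by $B$.
\end{theorem}

\begin{theorem}[Klazar \cite{Klazar}, Marcus and Tardos \cite{MT}]\label{thm:MT}
For every nonempty permutation $\pi$ there is a constant $C$ such that at most $C^n$ subsets of an $n\times n$ square contain no set of cells, in distinct rows and columns, arranged like the points of $\pi$.
\end{theorem}

We put $L(\pi)=\lim|\Av_n(\pi)|^{1/n}$ and $L_\I(\pi)=\lim|\I_n(\pi)|^{1/n}$ when these limits exist.
The first exists for every permutation $\pi$ \cite{Arratia,MT}.
The second exists if $\pi$ is a permutation whose first entry exceeds its last.
Indeed, if inversion sequences $e$ and $e'$ avoid such a $\pi$, then so does $e\cdot(e'+|e|)$, and Fekete's lemma and Theorem~\ref{thm:MT} apply.

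\section{Wilf inequalities for patterns of any length}\label{sec:wilf}

All our inequalities come from the following statement about arbitrary boards.
Rewriting by minors is classical, and it was applied to monotone subsequences of permutations by Baik and Rains \cite{BR}.
The point here is to rewrite in one direction while using independence in the other.

\begin{theorem}\label{thm:board}
Let $B$ be a board inside a rectangle $X$, and consider the fillings of $B$ with given margins.
Let $V_B$ be the subspace of $\Q[X]/J_k$ spanned by their monomials.
\begin{enumerate}
\item[(a)] The fillings with no increasing $k$-chain give linearly independent elements of $V_B$, and so do the fillings with no decreasing $k$-chain.
\item[(b)] The fillings with no increasing $k$-chain enclosed by $B$ give a spanning set of $V_B$, and so do the fillings with no decreasing $k$-chain enclosed by $B$.
\end{enumerate}
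Hence each family in \textup{(a)} is at most as large as each family in \textup{(b)}.
\end{theorem}
\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:sturmfels}.
For (b), let $\Phi(f)=\sum_{(i,j)\in B}ij\,f(i,j)$.
Suppose that $f$ has an increasing chain $(i_1,j_1),\dots,(i_k,j_k)$ enclosed by $B$, and write $x^f=x^g\prod_a x_{(i_a,j_a)}$.
In $\Q[X]/J_k$ we have
\[ \sum_{\tau}\operatorname{sgn}(\tau)\,x^g\prod_{a=1}^k x_{(i_a,j_{\tau(a)})}=0, \]
where $\tau$ ranges over the bijections of $\{1,\dots,k\}$.
Since the chain is enclosed, every term is the monomial of a filling of $B$, and this filling has the same margins as $f$.
The identity gives $f$ itself.
By the rearrangement inequality, every other $\tau$ gives a filling with a strictly smaller value of $\Phi$.
There are finitely many fillings with the given margins, so induction on $\Phi$ expresses every $x^f$ through fillings with no enclosed increasing $k$-chain.
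For decreasing chains the argument is the same, with $\Phi$ increasing at each step.
\end{proof}

Call a board a \emph{skew shape} if, whenever it contains cells $z$ and $z'$ with $z$ weakly northwest of $z'$, it contains their bounding rectangle.
Skew Young diagrams in the English convention have this property.
A skew shape encloses all of its decreasing chains, so Theorem~\ref{thm:board} gives the following.
The skew shape conjecture is the case in which all margins equal $1$.

\begin{corollary}\label{cor:skew}
Among the fillings of a skew shape with given margins, at least as many have no enclosed increasing $k$-chain as have no enclosed decreasing $k$-chain.
\end{corollary}

\subsection{Wilf inequalities by fixing a frame}
To pass from boards to patterns we use the reduction of Babson and West \cite{BW}; see \cite{BWX,BP,JK,JM} for other versions of it.
Fix patterns $\alpha$ and $\beta$.
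A cell $z$ is \emph{active} for a word $w$ if $w$ has an occurrence of $\alpha$ entirely northwest of $z$ and an occurrence of $\beta$ entirely southeast of $z$.
A condition on an empty pattern is vacuous.
Let $R(w)$ be the set of active cells, and call the set of inactive points of $w$ its \emph{frame}.

\begin{lemma}\label{lem:frame}
Let $w$ be a word and $R=R(w)$.
\begin{enumerate}
\item[(a)] If the points of a word $w'$ are the frame of $w$ together with some cells of $R$, then $R(w')=R$, and $w'$ has the same frame as $w$.
Moreover, the frame of $w$ determines $R$.
\item[(b)] For a nonempty pattern $\gamma$, the word $w$ contains $\alpha\ominus\gamma\ominus\beta$ if and only if it has an occurrence of $\gamma$ whose bounding rectangle lies in $R$.
\item[(c)] Every decreasing chain of cells of $R$ is enclosed by $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be active for some word.
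Among the occurrences of $\alpha$ northwest of $z$, take one that ends as early as possible.
None of its points is active, since an occurrence of $\alpha$ northwest of that point would end earlier.
Likewise, no point is active in an occurrence of $\beta$ southeast of $z$ that starts as late as possible.
So every active cell has witnesses in the frame, and the frame determines the active cells.

In particular $R\subseteq R(w')$.
The points of $w'$ outside the frame of $w$ are therefore active for $w'$, so the frame of $w'$ is contained in that of $w$.
By the previous paragraph $R(w')\subseteq R$, which proves (a).

If the northwest and southeast corners of a rectangle are active, then there is an occurrence of $\alpha$ northwest of the whole rectangle and an occurrence of $\beta$ southeast of it.
Conversely, two such occurrences make every cell of the rectangle active.
This proves (b) and (c).
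\end{proof}

For direct sums we use the mirror image of these definitions, with $\alpha$ to the southwest and $\beta$ to the northeast.
Lemma~\ref{lem:frame} then holds with $\alpha\oplus\gamma\oplus\beta$ in (b) and with increasing chains in (c).

The next theorem covers permutations, words, inversion sequences, and the $S$-inversion sequences of \cite{HL} at once.

\begin{theorem}\label{thm:general}
Fix positive integers $s_1\le\dots\le s_n$ and a multiset $M$ of $n$ nonnegative integers.
Let $W$ be the set of arrangements $w$ of $M$ with $w_i<s_i$ for all $i$, and let $W(\pi)$ consist of those that avoid $\pi$.
For all patterns $\alpha$ and $\beta$ and all $k\ge1$, the following hold.
\begin{enumerate}
\item[(a)] $|W(\alpha\oplus\iota_k\oplus\beta)|\le|W(\alpha\oplus\delta_k\oplus\beta)|$.
\item[(b)] If $\alpha$ is nonempty or $s_1=s_n$, then $|W(\alpha\ominus\delta_k\ominus\beta)|\le|W(\alpha\ominus\iota_k\ominus\beta)|$, with equality if $\beta$ is empty.
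\item[(c)] $|W(\iota_k\ominus\beta)|\le|W(\delta_k\ominus\beta)|$.
\end{enumerate}
Each statement remains true when $W$ is restricted to the words with a given frame.
\end{theorem}
\begin{proof}
Let $X=[1,n]\times[0,s_n-1]$ and $T=\{(i,j)\in X\mid j<s_i\}$.
A cell of $X$ that is weakly southeast of a cell of $T$ lies in $T$.
In particular, $T$ encloses all of its decreasing chains.

Fix the frame of some word in $W$, let $R$ be its set of active cells, and put $B=R\cap T$.
By Lemma~\ref{lem:frame}(a), deleting the frame is a bijection from the words in $W$ with this frame to the fillings of $B$ with the following margins.
A column has sum $0$ if it meets the frame and sum $1$ otherwise.
The sum of row $j$ is the multiplicity of $j$ in $M$ minus the number of frame points in that row.

For (a), a word contains $\alpha\oplus\iota_k\oplus\beta$ exactly when its filling has an increasing $k$-chain.
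It contains $\alpha\oplus\delta_k\oplus\beta$ exactly when its filling has a decreasing $k$-chain enclosed by $R$, or equivalently by $B$.
Theorem~\ref{thm:board} gives the inequality.

For (b), a word contains $\alpha\ominus\delta_k\ominus\beta$ exactly when its filling has a decreasing $k$-chain, and every such chain is enclosed by $B$.
It contains $\alpha\ominus\iota_k\ominus\beta$ exactly when its filling has an increasing $k$-chain enclosed by $R$.
Such a chain is also enclosed by $T$, because either $T=X$ or a point of the word lies northwest of its bounding rectangle.
Theorem~\ref{thm:board} again gives the inequality.
If $\beta$ is empty, then $B$ is a Ferrers board, and Theorem~\ref{thm:demier} gives equality.

For (c), take $\alpha$ to be empty, so that $F=R\cap X$ is a Ferrers board that encloses all of its decreasing chains.
Consider the fillings of $F$ with the margins above.
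By Theorem~\ref{thm:board}, those with no decreasing $k$-chain give a basis of $V_F$.
Those with no increasing $k$-chain enclosed by $F$ span $V_F$, and they are equally many by Theorem~\ref{thm:demier}, so they also give a basis.
The members of this second basis that are supported on $B$ correspond to the words avoiding $\iota_k\ominus\beta$, so there are at most $\dim V_B$ such words.
The words avoiding $\delta_k\ominus\beta$ correspond to the fillings of $B$ with no enclosed decreasing $k$-chain, and these span $V_B$.
\end{proof}

\subsection{Strict inequalities by construction}
Since Theorem~\ref{thm:general} holds frame by frame, strictness needs only one multiset and one frame for which the counts differ.

\begin{lemma}\label{lem:dent}
Let $k\ge2$, and let $D$ be the square $[1,k+1]^2$ without its northwest and southeast corner cells.
Among the fillings of $D$ with all margins $1$, exactly two have a decreasing $k$-chain, and exactly one has an increasing $k$-chain enclosed by $D$.
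\end{lemma}
\begin{proof}
These fillings are the permutations of length $k+1$ that neither start with their maximum nor end with their minimum.
A decreasing $k$-chain omits a single entry.
The first entry and the maximum form an increasing pair, as do the minimum and the last entry, so the omitted entry belongs to both pairs.
It is thus either first and minimal, or last and maximal.
This leaves $0\oplus\delta_k$ and $\delta_k\oplus0$.

The only rectangles in $D$ with at least $k$ rows and $k$ columns are $[1,k]^2$ and $[2,k+1]^2$.
An increasing $k$-chain in either one forces the permutation to be $\iota_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The weak inequality is Theorem~\ref{thm:general}(a) with $s_i=n$ and $M=\{0,\dots,n-1\}$.
Reversing permutations exchanges direct and skew sums, and it exchanges $\iota_k$ and $\delta_k$.
So for strictness it suffices to treat Theorem~\ref{thm:general}(b) with $\alpha$ and $\beta$ nonempty.

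Take a filling of $D$ with all margins $1$, and form a word $w$ by adding the following points in new rows and columns:
\begin{itemize}
\item a copy of $\alpha$ left of column $1$, between rows $k$ and $k+1$;
\item a copy of $\alpha$ above row $k+1$, between columns $1$ and $2$;
\item a copy of $\beta$ right of column $k+1$, between rows $1$ and $2$;
\item a copy of $\beta$ below row $1$, between columns $k$ and $k+1$.
\end{itemize}
A point in a copy of $\alpha$ has fewer than $|\alpha|$ points to its northwest, and similarly for $\beta$, so all added points are inactive.
Every cell of $D$ is active, while the two missing corners are not.
Hence the words with the same frame and multiset as $w$ correspond to the fillings in Lemma~\ref{lem:dent}.
Two of them contain $\alpha\ominus\delta_k\ominus\beta$, and only one contains $\alpha\ominus\iota_k\ominus\beta$.

This conclusion is unchanged if we add a weakly increasing sequence of points southwest of all of $w$.
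Using $\iota_m\oplus w$ for $m\ge0$ covers every length $n\ge|w|=k+1+2|\alpha|+2|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Apply Theorem~\ref{thm:general} with $s_i=i$ and sum over $M$.
This gives \eqref{eq:3} and the weak form of the other three statements.

The word $w$ in the previous proof can also be formed when $\alpha$ and $\beta$ have repeated letters.
For $m\ge|w|$, the word consisting of $m$ zeros followed by $w+1$ is an inversion sequence.
Its frame shows that \eqref{eq:2} is strict.

For \eqref{eq:1} and \eqref{eq:4}, it suffices to find, for each large $n$, an inversion sequence with at least $k$ active points, all of the form $(i,i-1)$.
No other inversion sequence has the same frame and multiset.
Its filling has an increasing $k$-chain and no decreasing one, so it contains the pattern on the left and avoids the pattern on the right.
If $\alpha$ and $\beta$ are both empty, we take $\iota_n$.

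For the remaining cases of \eqref{eq:1}, note that the shortest inversion sequences containing a nonempty pattern $\pi$ have length $|\pi|+\max_i(\pi_i-i+1)$.
Indeed, the entry playing the role of $\pi_i$ has position at least $\pi_i+1$, and the bound is attained by prefixing zeros to $\pi$.
This length is larger for $0\oplus\beta$ than for $\beta$.
Let $u$ and $v$ be shortest inversion sequences containing $\alpha$ and $\beta$, possibly empty, and take
\[ u\cdot(\iota_k+|u|)\cdot(v+|u|+k)\cdot0\cdots0. \]
The points of $u$ are inactive because its proper prefixes avoid $\alpha$.
Those of $v$ are inactive because $v$ avoids $0\oplus\beta$.
The final zeros have no point to their southwest or northeast.
So the active points are exactly the $k$ points of $\iota_k+|u|$.

For \eqref{eq:4} with $\beta$ nonempty, take $h(\beta)$ zeros, then $\iota_k\ominus\beta$, and then the entry $i-1$ in each remaining position $i$.
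Only the $k$ points of $\iota_k$ have an occurrence of $\beta$ to their southeast.
\end{proof}

\section{Growth rates of avoidance classes}\label{sec:growth}

\subsection{Separation of growth rates}
Fix $k\ge2$ and nonempty permutations $\alpha$ and $\beta$, and put
\[ \pi=\alpha\ominus\delta_k\ominus\beta,\qquad\gamma=\iota_k\ominus\beta,\qquad\sigma=\alpha\ominus\gamma. \]
By reversal, Theorem~\ref{thm:growth} amounts to $L(\pi)<L(\sigma)$ and $L_\I(\pi)<L_\I(\sigma)$.
We prove these together and refer to them as the \emph{permutation case} and the \emph{word case}.
Splitting an avoider into two colors follows Claesson, Jel\'inek, and Steingr\'imsson \cite{CJS}, and reassembling the colors in a staircase follows \cite{Bona05} and Albert, Pantone, and Vatter \cite{APV}.
The gain will come from extra points that can be inserted without creating $\sigma$.

A \emph{merge} of size $n$ is a word of length $n$ over $\{0,\dots,n-1\}$, with its points colored red and blue, such that the red points avoid $\alpha\ominus0$ and the blue points avoid $\gamma$.
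In the permutation case we require the word to be a permutation.
Let $M_n$ be the number of merges of size $n$.

\begin{lemma}\label{lem:merge}
We have $M_n\ge|\Av_n(\pi)|$ in the permutation case and $M_n\ge|\I_n(\pi)|$ in the word case.
There is a constant $K$ such that $M_{n+1}\le KM_n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
In a word avoiding $\pi$, color a point blue if there is an occurrence of $\alpha$ to its northwest, and red otherwise.
The red points avoid $\alpha\ominus0$.
The blue points avoid $\delta_k\ominus\beta$, since the first point of that pattern is northwest of all the others.
For each fixed set of red points, Theorem~\ref{thm:general}(b) with $s$ constant and first summand empty shows that at least as many choices of the blue points avoid $\gamma$ as avoid $\delta_k\ominus\beta$.
This proves the first claim.
By Theorem~\ref{thm:MT}, $M_n$ is at most exponential in $n$, which gives the second.
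\end{proof}

The \emph{foot} of a red occurrence of $\alpha$ is the southeast corner of its bounding rectangle.
A \emph{corner} of a merge is a foot with no other foot weakly northwest of it.
Distinct corners lie in distinct rows and columns, and every foot has a corner weakly northwest of it.

\begin{lemma}\label{lem:corners}
There is a constant $c>0$ such that, for infinitely many $n$, at least half of the merges of size $n$ have at least $cn$ corners.
\end{lemma}
\begin{proof}
Call a red point a \emph{minimum} if it is strictly lower than all red points to its right.
Let a merge $w$ of size $n$ have $m=m(w)$ minima and $q=q(w)$ corners.
We describe two moves, each of which adds a red point in a new column and a new row.

For the first move, choose any of the $n+1$ places for the new column.
If no red point lies to its right, put the new point in a new top row.
Otherwise, let $y$ be the lowest row with a red point to its right.
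In the permutation case, put the new point in a new row just below $y$.
In the word case, put it in a new row just above $y$, and lift into that row all red points of row $y$ that lie to its right.
No new or lifted point has a red point to its southeast.
A red occurrence of $\alpha$ northwest of such a point would have been northwest of the last red point of row $y$ in $w$.
So the red points still avoid $\alpha\ominus0$.

For the second move, list the minima from left to right as $(x_1,y_1),\dots,(x_m,y_m)$, so that $y_1<\dots<y_m$.
Choose $i<j$ such that no corner has its column in $[x_i,x_j)$.
Put the new point in a new column just left of $x_j$ and a new row just above $y_i$.
It has no red point to its southeast.
If it had a red occurrence of $\alpha$ to its northwest, some corner $(x,y)$ would satisfy $x<x_j$ and $y>y_i$.
Then $x<x_i$, so an occurrence of $\alpha$ would lie northwest of $(x_i,y_i)$, which is impossible.
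So this move also produces a merge.
The corners cut the list of minima into at most $q+1$ runs, so by convexity the number of choices is at least
\[ \frac12\Big(\frac{m^2}{q+1}-m\Big). \]

After either move, the new row contains a minimum of the resulting merge $w'$, and $m(w')\le m(w)+1$.
From $w'$ and the new row we recover $w$ and the choice made: delete the first point of that row with its column, lower any other points of the row by one, and delete the row.
Thus each $w'$ arises at most $m(w')$ times from each kind of move.
If $N(w)$ is the number of choices for one kind, it follows that
\[ \sum_w\frac{N(w)}{m(w)+1}\le M_{n+1}. \]
Take $n$ with $M_{n+1}\le KM_n$.
By Markov's inequality, at least half of the merges of size $n$ satisfy both
\[ n+1\le4K(m+1)\qquad\text{and}\qquad\frac{m^2}{q+1}-m\le8K(m+1). \]
For large $n$, these give $m\ge n/(5K)$ and $q+1\ge m/(16K+1)$.
\end{proof}

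\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $g$ and $g'$ be the growth rates of $\pi$ and $\sigma$ in the case under consideration, and fix $0<\varepsilon<c/g$.
Take a large $n$ as in Lemma~\ref{lem:corners}, and put $r=\lceil\varepsilon n\rceil$.
A \emph{marked merge} is a merge of size $n$ together with a set of $r$ of its corners.
For some $a$, the number $A$ of marked merges with exactly $a$ red points satisfies
\begin{equation}\label{eq:A}
A\ge\frac{M_n}{2(n+1)}\binom{\lceil cn\rceil}{r}.
\end{equation}

Given a sequence of $N$ such marked merges, we build a word of length $N(n+r)$.
In the permutation case only, first move the red points of the $i$-th merge, for each $i<N$, to the rows originally occupied by the red points of the $(i+1)$-th merge, keeping their order.
In both cases, translate the blue points of the $i$-th merge by $((i-1)n,(i-1)n)$ and its red points by $((i-1)n,in)$.
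The marked corners move with the red points.
For each marked corner, insert a black point in a new column just right of it and a new row just below it.
In the permutation case no two points share a row, and we finish by deleting the empty rows.

We claim that the resulting word avoids $\sigma$.
Call the red and black points coming from one merge a \emph{cluster}.
Any point northwest of a point of a cluster belongs to that cluster.
No black point is northwest of a red point, because the red points of a merge avoid $\alpha\ominus0$.
No black point is northwest of another, by the definition of a corner.
Hence an occurrence of $\alpha$ northwest of a point of a cluster consists of red points of that cluster.

Now suppose that the word has an occurrence of $\alpha\ominus\gamma$.
By the previous paragraph, its $\gamma$ part has no red point.
Suppose that this part has a black point $P$.
The foot of the $\alpha$ part is weakly northwest of the corner that produced $P$, so it equals that corner.
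Since $P$ is alone in the next column and in the next row down, $P$ is northwest of all other points of the $\gamma$ part.
This is impossible, because $\gamma$ begins with an ascent.
So the $\gamma$ part is blue.
The blue points of each merge lie northeast of those of the previous one, and the first entry of $\gamma$ exceeds its last.
Hence the $\gamma$ part lies in a single merge, a contradiction.

The columns and rows of the word fall into consecutive blocks whose sizes depend only on $n$, $a$, and $r$.
The word therefore determines the clusters and the blue points of each merge.
The black points are the points of a cluster with an occurrence of $\alpha$ to their northwest.
So the word determines the sequence of marked merges, except that in the permutation case it loses the set of red rows of the first merge.
We obtain at least $2^{-n}A^N$ distinct words.

In the word case, the entries in the $i$-th block of columns are less than $(i+1)(n+r)$, so prefixing $2(n+r)$ zeros gives an inversion sequence.
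It still avoids $\sigma$, since an occurrence of $\sigma$ cannot begin with a zero.

Letting $N\to\infty$ gives $g'\ge A^{1/(n+r)}$ in both cases.
Now let $n\to\infty$ through the values in Lemma~\ref{lem:corners}.
By \eqref{eq:A}, Lemma~\ref{lem:merge}, and the bound $\binom{b}{r}\ge(b/r)^r$,
\[ (g')^{1+\varepsilon}\ge g\,(c/\varepsilon)^{\varepsilon}>g^{1+\varepsilon}.\qedhere \]
\end{proof}

We can now identify the layered patterns that are hardest to avoid.

\begin{corollary}\label{cor:layered}
Let $\lambda=\delta_{a_1}\oplus\dots\oplus\delta_{a_m}$ have length $d+1$, where all $a_i\ge1$.
Then $|\Av_n(\lambda)|\ge|\Av_n(\iota_{d+1})|$ for all $n$.
If $a_2=\dots=a_{m-1}=1$, then equality holds for all $n$.
Otherwise $L(\lambda)>d^2$.
\end{corollary}
\begin{proof}
Reverse the layers one at a time, and apply Theorems~\ref{thm:perm} and~\ref{thm:growth}.
The equality is the theorem of Backelin, West, and Xin \cite{BWX}, applied at each end, and $L(\iota_{d+1})=d^2$ by Regev \cite{Regev}.
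\end{proof}

\subsection{Inversion sequences avoiding monotone patterns}
The monotone patterns play the same extremal role in Theorem~\ref{thm:inv}, so we end with the analogue of Regev's growth rate.
Define $t_0=0$ and $t_j=\frac12\big(1+\sqrt{1+4t_{j-1}^2}\,\big)$ for $j\ge1$.

\begin{theorem}\label{thm:monotone}
For $d\ge1$,
\[ L_\I(\delta_{d+1})=\frac{(d+1)^{d+1}}{d^{\,d-1}}\qquad\text{and}\qquad L_\I(\iota_{d+1})=t_d^2. \]
\end{theorem}
\begin{proof}
A word avoiding $\delta_{d+1}$ can be colored with $d$ colors so that each color is weakly increasing.
It is then determined by its sequence of colors and its multiset of pairs (color, value).
Thus $|\I_n(\delta_{d+1})|\le d^n\binom{dn+n-1}{n}$, which gives the upper bound.

For the lower bound, let $n=dm$.
There are
\[ A=\frac{n!}{m!^d}\binom{n+m-1}{m}^d \]
colored words over $\{0,\dots,n-1\}$ in which each of the colors $1,\dots,d$ is weakly increasing and has $m$ entries.
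Concatenate $N$ of them, add $(i+j-2)n$ to the entries of color $j$ in the $i$-th word, and prefix $dn$ zeros.
This gives $A^N$ distinct inversion sequences, each a union of $d$ weakly increasing subsequences.
So $L_\I(\delta_{d+1})\ge A^{1/n}$, which tends to the stated value as $m\to\infty$.

We turn to $\iota_{d+1}$.
Put $Y_j=t_j^2$.
Then $Y_j=t_1+\dots+t_j$ and $1-1/t_j=Y_{j-1}/Y_j$.
For positions $1=p_1<\dots<p_h\le n$, let $J(i)$ be the number of $j$ with $p_j\le i$, so that
\begin{equation}\label{eq:product}
\prod_{i=1}^nY_{J(i)}=Y_h^n\prod_{j=2}^h(Y_{j-1}/Y_j)^{p_j-1}.
\end{equation}

Color each entry of a sequence in $\I_n(\iota_{d+1})$ by the length of the longest strictly increasing subsequence ending there.
The colors are $1,\dots,h$ for some $h\le d$, and they first appear at positions $1=p_1<\dots<p_h$.
Color $1$ consists of the zeros.
Color $j\ge2$ is weakly decreasing with values below $p_j$, so if it has $m$ entries, the number of possibilities for them is at most
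\[ \binom{p_j-1+m}{m}\le t_j^m(1-1/t_j)^{-p_j}=t_j^m(Y_j/Y_{j-1})^{p_j}. \]
Position $i$ has color at most $J(i)$.
Summing over the colorings and using \eqref{eq:product}, we get at most $Y_h^{n+1}$ sequences for each choice of $p_1,\dots,p_h$.
There are polynomially many such choices, which gives the upper bound.

For the lower bound, we choose $0=\xi_1<\dots<\xi_d<\xi_{d+1}=1$ such that
\[ Y_{j-1}G(\xi_j)=\xi_j\quad(2\le j\le d),\qquad\text{where }G(\xi)=\int_\xi^1\frac{du}{Y(u)} \]
and $Y(u)=Y_j$ on $[\xi_j,\xi_{j+1})$.
This can be done for $j=d,\dots,2$ in turn, since $Y_{j-1}G(\xi_j)-\xi_j$ is positive at $\xi_j=0$ and negative at $\xi_j=\xi_{j+1}$.
Put $p_j=\lfloor\xi_jn\rfloor+1$.

Generate a random colored word from right to left, using counters $c_1,\dots,c_d$ that start at $0$.
At position $i$, choose a color $j\le J(i)$ with probability $t_j/Y_{J(i)}$.
Increase $c_j$ by $b\ge0$ with probability $t_j^{-1}(1-1/t_j)^b$, and write down the new value of $c_j$.
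The counter $c_1$ stays at $0$.
For $i\ge p_j$, the expected increase of $c_j$ at position $i$ is $Y_{j-1}/Y_{J(i)}$.
By Kolmogorov's inequality, with probability tending to $1$, the value of $c_j$ at position $i$ is within $n^{2/3}$ of $nY_{j-1}G(i/n)$ for all $j$ and all $i\ge p_j$.

On this event the final value of $c_j$ is $p_j+O(n^{2/3})$.
By \eqref{eq:product}, each outcome in the event has probability
\[ \prod_{i=1}^nY_{J(i)}^{-1}\prod_{j=2}^d(Y_{j-1}/Y_j)^{c_j}=Y_d^{-n}e^{o(n)}, \]
so the event contains $Y_d^ne^{o(n)}$ colored words.
The numbers $Y_{j-1}$ are distinct, so the values determine the colors outside the last $O(n^{2/3})$ positions.
We therefore have $Y_d^ne^{o(n)}$ distinct words, each satisfying $w_i\le i+O(n^{2/3})$.
For large $n$, prefixing at least $n^{3/4}$ zeros of color $1$ turns each into an inversion sequence that is a union of $d$ weakly decreasing subsequences, and so avoids $\iota_{d+1}$.
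\end{proof}

For $d=2$, the value $t_2^2=(3+\sqrt5)/2$ agrees with the Fibonacci formula for $|\I_n(012)|$ in \cite{CMSW,MS}.
For patterns of length 4, we get $L_\I(0123)=4.81\ldots$ and $L_\I(3210)=256/9<L_\I(3120)$.
Reversing one summand at a time in Theorems~\ref{thm:inv} and~\ref{thm:growth} gives the general statement.

\begin{corollary}
Let $\lambda$ be a permutation of length $d+1\ge2$.
\begin{enumerate}
\item[(a)] If $\lambda=\delta_{a_1}\oplus\dots\oplus\delta_{a_m}$ and $\lambda\ne\iota_{d+1}$, then $\iota_{d+1}\prec\lambda$, and so $|\I_n(\lambda)|\ge t_d^{2n}e^{o(n)}$.
\item[(b)] If $\lambda=0\ominus\iota_{a_1}\ominus\dots\ominus\iota_{a_m}$ with all $a_i\ge1$, then $L_\I(\lambda)\ge(d+1)^{d+1}/d^{\,d-1}$, with equality if and only if $a_1=\dots=a_{m-1}=1$.
\end{enumerate}
\end{corollary}

Our proof of Theorem~\ref{thm:board} compares dimensions and does not construct a map, so we leave the following open.

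\begin{question}
Is there a direct combinatorial injection that proves Corollary~\ref{cor:skew} for all $k$?
\end{question}

\end{document}
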